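\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{graphicx}
\usepackage{listings}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\CCZ}{\mathrm{CCZ}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\PH}{\mathrm{PH}}

\title{A streaming runtime for controlling quantum routines at twice their $T$-count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hybrid quantum-classical frameworks let a programmer place any routine under the control of a qubit. On an error-corrected device, this feature is paid for in non-Clifford gates. The Q-Pragma framework combines controllability with instruction streaming, but does not bound its cost. The standard constructions spend nine $T$ gates for each $T$ gate of the routine, or five if measurements are allowed.

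This paper turns controllability and scalability into quantitative requirements, and introduces a runtime called Q-Steer that meets them. Every $n$-qubit Clifford+$T$ routine with $t$ $T$ gates is controlled exactly with at most $2t+10n+7$ $T$ gates. Every Clifford+Toffoli routine with $m$ Toffoli gates is controlled with at most $(3m+5n)/2$ Toffoli gates and five $T$ gates. The runtime uses no measurement, reads the routine once, and stores $O(n^2)$ bits. The factors $2$ and $3/2$ do not grow when controls are nested. They are optimal for the underlying task, which is to keep the unused branch in a stabilizer state without measuring.
\end{abstract}

\section{Introduction}

Quantum processors are expected to serve as accelerators for High Performance Computing (HPC). The programs they will run are too long to be stored comfortably as circuits, so their instructions should be produced and consumed on the fly. These programs also rely on quantum control. Phase estimation and the Hadamard test, for example, both call a routine $U$ in its controlled form
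\[
\Lambda_c(U)=\ket{0}\!\bra{0}_c\otimes I+\ket{1}\!\bra{1}_c\otimes U .
\]

\vspace{3mm}

Gazda and Koska \cite{qpragma} listed seven requirements for a quantum-HPC framework, and designed the C++ framework Q-Pragma to satisfy all of them. It obtains \textit{scalability} by streaming instructions, and \textit{controllability} by replacing each instruction of a controlled scope with its controlled version. These requirements only ask that a feature be present. Under error correction its price matters too, and is usually counted in $T$ or Toffoli gates. Control can dominate this count \cite{yuan}, since it makes most Clifford gates non-Clifford and multiplies the cost of the other gates.

\vspace{3mm}

The first of these two costs has recently been settled up to a constant. Controlling a Clifford operator on $n$ qubits takes $\Theta(n)$ $T$ gates in the worst case \cite{kim,liu}, and Kim and Laakkonen control a circuit containing $t$ $T$ gates with $O(t+n)$ of them \cite{kim}. For a long routine, what remains is the factor in front of $t$. The standard constructions give $9$, or $5$ with measurements. A combination of known techniques, described in Appendix \ref{app:methods}, gives $3$. For Toffoli gates the standard factor is $3$, or $2$ with measurements.

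\vspace{3mm}

This paper lowers these factors to $2$ for $T$ gates and $3/2$ for Toffoli gates, for every routine and without measurement. To our knowledge, neither bound was known, even for a compiler that sees the whole circuit and may measure. The gates of the routine are sent to the device \emph{uncontrolled}. In the branch where the control is off, the runtime makes the $T$ gates cancel in pairs, and one controlled Clifford rotation is enough to cancel any pair. The resulting runtime, ``Q-Steer'', executes the control directives of Q-Pragma with their original meaning.

Section \ref{sec:defining} reviews existing methods and states the requirements. Section \ref{sec:qsteer} presents the runtime and proves the upper bounds. Section \ref{sec:evaluation} compares them with lower bounds.

\section{Defining an efficient control directive}
\label{sec:defining}

A \emph{routine} is a sequence of Clifford gates, $T$ gates, Toffoli gates and phase gates $\PH(\theta)=\mathrm{diag}(1,e^{i\theta})$. As in Q-Pragma, it contains no measurement. The gate $T^\dagger=S^\dagger T$ counts as one $T$ gate. The number $n$ of qubits of a routine includes its local registers. The components $c=1$ and $c=0$ of a state are called the \emph{active branch} and the \emph{idle branch}.

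\subsection{Existing control methods}

\paragraph{Methods that control the gates}
A controlled $T$ gate can be built from nine $T$ gates \cite{amy,selinger}, or from five with measurement-based uncomputation \cite{jones,gidney}. Controlled Clifford operators are treated by Campbell and Howard in the diagonal case \cite{campbell}, and by Kim and Laakkonen in general \cite{kim}. Liu et al.\ \cite{liu} show that $4n+3$ $T$ gates and no ancilla always suffice for them. Their construction uses two $T$ gates per controlled $\pi/4$ Pauli rotation, and we use the same gadget.

\paragraph{Methods that exploit the structure of the routine}
If an eigenstate of $U$ is available, Kitaev's construction swaps it with the data in the idle branch and runs $U$ uncontrolled \cite{kitaev,navas}. We borrow this exchange of registers, but a general routine does not come with an eigenstate that is cheap to prepare. Simon and Love avoid the doubling of rotations in controlled symmetric Trotter circuits \cite{simon}. At the language level, nested conditions can be merged into one flag, and the outer part of a pattern $V^\dagger BV$ can be left uncontrolled \cite{qpragma,yuan}.

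\subsection{Requirements}

\paragraph{Exactness}
\textit{The emitted gates implement $\Lambda_c(U)$, phase included, and return every ancilla to $\ket{0}$.}

\vspace{1mm}
Any register that is safely uncomputed by the source program is then safely uncomputed on the device.

\paragraph{Reversibility}
\textit{The emitted gates contain no measurement.}

\vspace{1mm}
A controlled routine is then again a routine.

\paragraph{Streaming}
\textit{The routine is read once, with a classical memory that does not depend on its length.}

\vspace{1mm}
The qubits on which the routine acts need not be announced in advance.

\paragraph{Bounded overhead}
\textit{Up to a term that depends on the width, control multiplies the non-Clifford count by a constant that is independent of the routine.}

\vspace{1mm}
Table \ref{tab:methods} compares the constants achieved by general methods.

\begin{table}[h]
\centering
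\scalebox{0.85}{
\begin{tabular}{|l|c|c|c|}
\hline
Method & Clifford+$T$ & Clifford+Toffoli & No measurement\\
\hline\hline
Every gate controlled \cite{qpragma,amy} & $9t+O(g)$ & $3m+O(g)$ & \checkmark\\
\hline
Constant depth overhead \cite{kim} & $O(t+n)$ & & \checkmark\\
\hline
Clifford gates gathered & $9t+O(n)$ & $3m+O(n)$ & \checkmark\\
\hline
The same, with \cite{jones,gidney} & $5t+O(n)$ & $2m+O(n)$ & \\
\hline
Hadamard gates controlled & $3t+O(n)$ & & \checkmark\\
\hline\hline
Q-Steer & $2t+O(n)$ & $3m/2+O(n)$ & \checkmark\\
\hline
\end{tabular}}
\caption{Non-Clifford count of a controlled routine with $g$ Clifford gates and either $t$ $T$ gates or $m$ Toffoli gates (see Appendix \ref{app:methods} for details).}
\label{tab:methods}
\end{table}

\section{Q-Steer: a runtime for controlled routines}
\label{sec:qsteer}

Q-Steer sits between the instruction stream and the device. In the idle branch, it moves the data out of the way and lets the routine act on a known state. It keeps a classical description of this state, and steers the state so that the description stays small.

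\subsection{Q-Steer: steering gates}

Let $\omega=e^{i\pi/4}$. A \emph{Pauli} is a Hermitian Pauli operator, sign included. Clifford operators are products of $H$, $S$ and CNOT gates, and include $\omega I$. A \emph{stabilizer state} is a vector $C\ket{0\cdots0}$ with $C$ Clifford. Its nonzero amplitudes have the form $\omega^j2^{-k/2}$. The group of Paulis that fix a vector $\psi$ is written $\Stab(\psi)$.

Following \cite{gosset}, we define a $T$ gate about any Pauli $P\neq\pm I$:
\[
T_P=\frac{I+P}{2}+\omega\,\frac{I-P}{2}.
\]
On $N$ qubits it costs one $T$ gate and $O(N)$ Clifford gates, and $T_P^2$ is Clifford. For a Clifford operator $C$, the definition gives
\begin{equation}\label{eq:basic}
CT_P=T_{CPC^\dagger}\,C,\qquad T_PT_{-P}=\omega I .
\end{equation}
If a Pauli $g$ commutes with $P$ and fixes a vector $v$, then $gPv=Pv$, and so
\begin{equation}\label{eq:gauge}
T_Pv=T_{gP}\,v .
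\end{equation}
Circuit optimizers use \eqref{eq:basic} to merge rotations whose axes happen to coincide \cite{zhang}. Q-Steer forces two axes to coincide, in the idle branch only.

\begin{lemma}\label{lem:steer}
Let $M\neq\pm I$ be a Pauli that does not act on $c$, and let $K(M)=(I-iM)/\sqrt2$.
\begin{enumerate}
\item $K(M)$ is Clifford. Applying it in the idle branch, and the identity in the active branch, costs two $T$ gates.
\item If the Paulis $A$ and $B$ anticommute, then $K=K(iBA)$ satisfies $KAK^\dagger=B$. It commutes with every Pauli that commutes with both $A$ and $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $K(M)=\omega^{-1}T_M^2$. The operator $T_MT_{-Z_cM}^\dagger$ equals $T_MT_M^\dagger=I$ when $c=1$, and $T_MT_{-M}^\dagger=\omega^{-1}T_M^2$ when $c=0$. For the second part, $K=(I+BA)/\sqrt2$, so $KAK^\dagger=(A+B)(I+AB)/2=B$. The last claim is clear from the form of $K$.
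\end{proof}

We call this operation a \emph{steering gate}, and say that it \emph{sends $A$ to $B$}. For any two Paulis other than $\pm I$, some Pauli anticommutes with both. Two steering gates therefore suffice to send one to the other. Applying a Pauli in the idle branch is a Clifford operation, and costs no $T$ gate.

\subsection{Q-Steer: controlling a routine}

\subsubsection{Managing the idle branch}

The \emph{work register} consists of the qubits touched so far by the routine, and of one spare ancilla $a$. Let $N$ be its size. When a qubit $w$ is first touched, the runtime \emph{parks} it. It allocates an ancilla $h$ and applies the two steering gates $K(X_wX_h)K(Y_wY_h)$. In the idle branch, they act as
\[
\ket{0}_w\ket{0}_h\mapsto\ket{0}_w\ket{0}_h,\qquad
\ket{1}_w\ket{0}_h\mapsto-i\ket{0}_w\ket{1}_h .
\]
The data moves to $h$, and $w$ joins the work register in state $\ket0$.

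Write the input as $\ket0_c\psi_0+\ket1_c\psi_1$, where $\psi_0$ and $\psi_1$ are arbitrary vectors on all the other qubits of the program. The runtime maintains the following invariant.

\paragraph{Invariant}
\textit{After a prefix $U'$ of the routine, the active branch holds $U'\psi_1$, with all ancillas in state $\ket0$. The idle branch is the tensor product of the parked vector $\psi_0$ and a state $\varphi$ of the work register. For a known stabilizer state $s$, either}
\[
\varphi=s,\qquad\textit{or}\qquad\varphi=T_Qs\ \textit{ for a known Pauli $Q$ with }\pm Q\notin\Stab(s).
\]

In the second case $Q$ is called \emph{pending}. Let $G=\Stab(s)$ if nothing is pending. Otherwise, let $G$ be the subgroup of $\Stab(s)$ that commutes with $Q$, which has index two. In both cases $G$ fixes $\varphi$ and has at least $N-1$ independent generators.

Whenever a Clifford operator $C$ acts on the idle branch, the runtime replaces $s$ by $Cs$ and $Q$ by $CQC^\dagger$. By \eqref{eq:basic}, this preserves the form of $\varphi$.

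\subsubsection{Processing the instructions}

Every gate of the routine is emitted without control, so the active branch is always correct. The rules below maintain the invariant in the idle branch. Since a gate has touched at least one qubit, $N\geq2$.

\paragraph{Clifford gate}
The gate is emitted, and $s$ and $Q$ are updated.

\paragraph{$T$ gate, nothing pending}
Let $P=Z_j$ be the axis of the gate. The gate is emitted. If $P\in\pm\Stab(s)$, it multiplies $s$ by $1$ or $\omega$. Otherwise $P$ becomes pending.

\paragraph{$T$ gate, $Q$ pending}
Suppose first that $P=Z_j$ anticommutes with $gQ$ for some $g\in G$. It is enough to test $g=I$ and the generators of $G$. The runtime applies the steering gate $K$ that sends $gQ$ to $-P$, and then emits the gate. By \eqref{eq:gauge} and \eqref{eq:basic},
\begin{equation}\label{eq:cancel}
T_PK\,T_Qs=T_PK\,T_{gQ}\,s=T_PT_{-P}\,Ks=\omega Ks .
\end{equation}
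The two $T$ gates have cancelled, and nothing is pending.

Suppose now that no such $g$ exists. Then $P$ commutes with $Q$ and with $G$. These generate a commuting group with $N$ independent generators, which is maximal up to signs. Hence $P=\pm g$ or $P=\pm gQ$ for some $g\in G$. The gate is emitted with no steering.
\begin{itemize}
\item If $P=\pm g$, the gate multiplies $\varphi$ by $1$ or $\omega$, and $Q$ stays pending.
\item If $P=\pm gQ$, then $T_P\varphi$ is $T_{gQ}^2s$ or $\omega s$. Both are stabilizer states, so nothing is pending.
\end{itemize}

\paragraph{Toffoli gate}
Let $i$ and $j$ be its controls, and call $Z_i$, $Z_j$ and $-Z_iZ_j$ its \emph{blockers}. A vector fixed by a blocker has no component in which both controls are $1$, so the gate leaves it unchanged.

If a blocker $p$ anticommutes with some $g\in G$, one steering gate sends $g$ to $p$. Otherwise $G$, $Z_i$ and $Z_j$ all commute. At most $N$ commuting Paulis can be independent, so some blocker $p$ lies in $\pm G$. If $-p\in G$, the runtime applies in the idle branch a Pauli that anticommutes with $p$. In every case $p$ now fixes $\varphi$, and the gate is emitted.

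\paragraph{Phase gate}
Let $j$ be its qubit. At most two steering gates send an element $g\neq I$ of $G$ to $Z_j$. The gate $\PH(\theta)$ is then emitted, and leaves $\varphi$ unchanged.

\subsubsection{Closing the scope}

At the end of the routine, the runtime restores the idle branch in four steps.
\begin{enumerate}
\item If $Q$ is pending, at most two steering gates send it to $-Z_a$, and a $T$ gate is applied to $a$. This does nothing in the active branch, where $a$ is in state $\ket0$. In the idle branch it gives a stabilizer state, as in \eqref{eq:cancel}.
\item For $j=1,\dots,N$, the Pauli $Z_j$ is made a stabilizer of $s$. If $Z_j\in\pm\Stab(s)$, at most an idle-branch $X_j$ is needed. Otherwise one steering gate sends an anticommuting stabilizer to $Z_j$. By Lemma \ref{lem:steer}, the stabilizers $Z_1,\dots,Z_{j-1}$ are preserved.
\item Now $s=\omega^k\ket{0\cdots0}$ for a known $k$. The gate $\mathrm{diag}(\omega^{-k},1)$ is applied to $c$, using at most one $T$ gate.
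\item The parking gates are inverted.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $U$ be a routine on $n$ qubits with $t$ $T$ gates, $m$ Toffoli gates and $r$ phase gates. Q-Steer implements $\Lambda_c(U)$ exactly, without measurement and with $n+1$ clean ancillas. It emits the same $m$ Toffoli gates, the same $r$ phase gates, and at most
\[
2t+2m+4r+10n+7
\]
$T$ gates. It reads the routine once, with no lookahead, and stores $O(n^2)$ bits besides qubit addresses.
\end{theorem}

\begin{proof}
The invariant holds initially, with $\varphi=\ket0_a$, and is preserved by parking and by each rule. The closing steps do not change the active branch, and return the idle branch to $\psi_0$ with clean ancillas. The output is thus $\ket0_c\psi_0+\ket1_cU\psi_1$.

Each use of \eqref{eq:cancel} involves two $T$ gates of the routine: the current one, and the one that created the pending Pauli. No gate is involved twice. The corresponding steering gates therefore cost at most $t$ $T$ gates, and at most $t-1$ if a Pauli is pending at the end. Step 1 costs at most five $T$ gates, and only occurs in the latter case. With the $T$ gates of the routine itself, this makes at most $2t+4$.

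The Toffoli and phase rules add at most $2m+4r$. Parking and its inverse add $8n$, step 2 adds at most $2(n+1)$, and step 3 at most one. The sum is the stated bound.

The runtime only stores $Q$ and $s$. A tableau for $\Stab(s)$ \cite{aaronson} and a description of $s$ with its exact phase \cite[Section 4.1]{bravyi} take $O(n^2)$ bits, and can be updated in time $O(n^2)$ per elementary Clifford gate.
\end{proof}

Each steering gate adds $O(n)$ Clifford gates, and each instruction takes $O(n^3)$ classical time. The rotations $R_X(\theta)$ and $R_Z(\theta)$ of Q-Pragma are Clifford conjugates of $\PH(\theta)$ up to a global phase. These phases can be summed and applied by one more phase gate on $c$.

\subsection{Q-Steer: two variants}

\subsubsection{Routines made of Toffoli gates}

When the only non-Clifford gates are Toffoli gates, nothing is ever pending. One extra Toffoli gate can then block two gates of the routine.

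\begin{lemma}\label{lem:pair}
Let $s$ be a stabilizer state on $N\geq3$ qubits, and let $p$, $q$ be independent commuting Paulis. There is a Clifford operator $E$ such that $p$ and $q$ both fix $Es$, and such that applying $E$ in the idle branch costs at most one Toffoli gate and no $T$ gate.
\end{lemma}

\begin{proof}
Since $p$ and $q$ are independent, their signs can be corrected at the end by a Pauli. We may therefore identify Paulis with vectors of $\mathbb F_2^{2N}$, with symplectic form $[\cdot,\cdot]$. Let $L=L^\perp$ be the image of $\Stab(s)$, and let $V$ be the span of $p$ and $q$. If $V\subseteq L$, nothing more is needed. Otherwise we choose $w_1$ and $w_2$, orthogonal to each other and independent modulo $L$, as follows.
\begin{itemize}
\item If $V\cap L=0$, take $w_1=p$ and $w_2=q$.
\item If $V\cap L=\{0,w_0\}$ with $w_0\neq0$, take $w_1\in V\setminus L$. The space $L+\langle w_1\rangle$ has dimension $N+1$ and is not contained in $w_1^\perp$. It thus meets $V^\perp$ in dimension at most $N$. As $\dim V^\perp=2N-2>N$, we can take $w_2\in V^\perp\setminus(L+\langle w_1\rangle)$.
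\end{itemize}
Since $L=L^\perp$, there are $g_1,g_2\in L$ with $[g_i,w_j]=\delta_{ij}$. Put $A=g_1+w_2$ and $B=g_2+w_1$. These vectors are independent, and $[A,B]=1+1=0$. For Paulis representing them, $E=(I+A+B-AB)/2$ is therefore a Clifford conjugate of $\CZ$, and controlling it costs one Toffoli gate. It acts by conjugation as
\[
v\mapsto v+[v,A]\,B+[v,B]\,A .
\]
This map sends $g_1$ to $w_2$ and $g_2$ to $w_1$, and in the second case it fixes $w_0$. The image of $L$ thus contains $V$.
\end{proof}

\begin{theorem}\label{thm:toffoli}
Let $U$ be a Clifford+Toffoli routine on $n\geq1$ qubits with $m$ Toffoli gates. Then $\Lambda_c(U)$ has an exact measurement-free implementation with $n$ clean ancillas, at most $(3m+5n)/2$ Toffoli gates and at most five $T$ gates. It is produced in one pass, with $O(n^2)$ bits besides qubit addresses.
\end{theorem}

\begin{proof}
No spare ancilla is used, and each qubit is parked by a controlled swap, which costs one Toffoli gate. The runtime holds back a Toffoli gate $G_1$ until the next one, $G_2$, arrives. Let $C$ be the product of the Clifford gates between them. It is stored, phase included, through its Choi state, which is a stabilizer state on at most $2n$ qubits. All new qubits of $G_1$, $C$ and $G_2$ are parked first.

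Let $k$ be a control of $G_2$, and put $q=C^\dagger Z_kC$. The product of the three blockers of $G_1$ is $-I$, so one of them, $p$, commutes with $q$. We can choose $p\neq\pm q$, because if $q$ is a blocker up to sign, it commutes with the other two. The runtime applies Lemma \ref{lem:pair}, and emits $G_1$, a circuit for $C$, and $G_2$. Now $p$ fixes $Es$, and $Z_k$ fixes $CEs$. Hence
\[
G_2\,C\,G_1\,Es=CEs,
\]
which is a stabilizer state. A last unpaired gate with controls $i,j$ is handled with $p=Z_i$ and $q=Z_j$.

To close the scope, Lemma \ref{lem:pair} is applied to the qubits that are not yet reset, resetting two at a time while at least three remain. This happens $\lfloor(n-1)/2\rfloor$ times. Closing steps 2 and 3 treat the last one or two qubits and the phase, with at most five $T$ gates. The swaps are then undone. The number of Toffoli gates is at most
\[
m+\lceil m/2\rceil+2n+\lfloor(n-1)/2\rfloor\leq(3m+5n)/2 .\qedhere
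\]
\end{proof}

\subsubsection{Working with a single ancilla}

Parking doubles the width of the routine. It can be avoided without changing the factor $2$, at the price of a larger additive term.

\begin{theorem}\label{thm:one}
Let $U$ be a Clifford+$T$ routine on $n$ qubits with $t$ $T$ gates. Then $\Lambda_c(U)$ has an exact measurement-free implementation with one clean ancilla and $2t+O(n^2)$ $T$ gates. It is produced in one pass, with $O(n^3)$ bits kept between instructions.
\end{theorem}

\begin{proof}
All gates are again emitted without control. The runtime keeps the \emph{operator} applied so far in the idle branch in the form $\bigl(\prod_{Q\in\mathcal Q}T_Q\bigr)D$, where $D$ is Clifford and $\mathcal Q$ is a list of commuting Paulis. Clifford gates preserve this form.

Consider a $T$ gate with axis $P$. If $P$ commutes with the whole list, it is appended. Otherwise it anticommutes with some entry $Q$, and the runtime first applies the steering gate $K$ that sends $Q$ to $-P$. By \eqref{eq:basic}, the idle operator becomes
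\[
\Bigl(\prod_{Q'}T_{KQ'K^\dagger}\Bigr)\,\omega KD,
\]
where $Q'$ runs over the other entries. Their conjugates still commute.

Commuting Paulis can be made diagonal by a single Clifford operator. Moreover, any product of gates $T_Q$ with diagonal $Q$ on $n$ qubits can be rewritten, in polynomial time, as a Clifford operator times $O(n^2)$ such gates \cite{campbell}. The runtime does so whenever the list exceeds this bound, which only shortens it. Each $T$ gate of the routine either adds an entry, or removes one with a steering gate. There are thus at most $t/2$ steering gates, and at most $2t$ $T$ gates so far.

At the end, each remaining $T_Q$ is undone with at most nine $T$ gates. Two steering gates send $Q$ to $Z_a$, the gate $T^\dagger$ is applied to the ancilla $a$, and the steering gates are inverted. This is $T_Q^\dagger$ in the idle branch, and does nothing in the active branch. Finally, $D^\dagger$ is applied in the idle branch with at most $4n+3$ $T$ gates \cite{liu}.
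\end{proof}

\subsection{Q-Steer: nested directives}

Applying Theorem \ref{thm:main} to its own output would double the cost at each level of nesting. This is avoided by combining it with the flag and conjugation rules recalled in Section \ref{sec:defining}.

Once its classical code has been evaluated, a pure quantum part of a Q-Pragma program gives a stream with the grammar of Figure \ref{fig:grammar}. The item $\texttt{ctrl}(x)\{B\}$ denotes $\Lambda_x(B)$, where $x$ does not occur in $B$. The item $\texttt{compute}\{V\}\{B\}$ denotes $V^\dagger BV$. A control on a C++ expression is a \texttt{ctrl} item inside a \texttt{compute} item. As in Q-Pragma, inverse streams (for \textit{dag} calls and for $V^\dagger$) are supplied by the front end.

\begin{figure}[h]
\centering
\begin{tabular}{lll}
$\langle$block$\rangle$ & ::= & $\langle$item$\rangle$*\\
$\langle$item$\rangle$ & ::= & $\langle$gate$\rangle$\\
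& $\mid$ & \texttt{ctrl(}$\langle$qubit$\rangle$\texttt{)\{}$\langle$block$\rangle$\texttt{\}}\\
& $\mid$ & \texttt{compute\{}$\langle$block$\rangle$\texttt{\}\{}$\langle$block$\rangle$\texttt{\}}
\end{tabular}
\caption{Grammar of the instruction stream}
\label{fig:grammar}
\end{figure}

A block is run either with a flag qubit $f$ or with no flag. The outermost block has no flag.
\begin{itemize}
\item With no flag, the gates listed directly in the block are emitted as they are. With a flag $f$, they are passed to an instance of Q-Steer with control $f$, which is closed at the end of the block.
\item For $\texttt{ctrl}(x)\{B\}$ with no flag, $B$ is run with flag $x$. With a flag $f$, the value $f\wedge x$ is computed in an ancilla $f'$, the block $B$ is run with flag $f'$, and $f'$ is uncomputed.
\item For $\texttt{compute}\{V\}\{B\}$, the blocks $V$ and $V^\dagger$ are run with no flag. Between them, $B$ is run as a separate block with the current flag, if any.
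\end{itemize}

\begin{theorem}\label{thm:nested}
Suppose that a program executes $t_0$ $T$ gates with no flag, and $t$ $T$ gates, $m$ Toffoli gates and $r$ phase gates with a flag. For each block $b$ run with a flag, let $n_b$ be the number of qubits touched by the gates listed directly in it. The rules above implement the program exactly, with no additional Toffoli or phase gate, and with at most
\[
t_0+2t+2m+4r+\sum_b(10n_b+15)
\]
$T$ gates, whatever the nesting depth.
\end{theorem}

\begin{proof}
We show by induction on the depth that running $B$ implements $B$ if there is no flag, and $\Lambda_f(B)$ if the flag is $f$. With no flag, this follows item by item from the induction hypothesis.

With a flag $f$, the hypothesis shows that each nested item $J$ is implemented as $\Lambda_f(J)$. For a \texttt{ctrl} item this is because $f'=f\wedge x$. For a \texttt{compute} item it is because $V^\dagger\Lambda_f(B)V=\Lambda_f(V^\dagger BV)$. So the item acts as $J$ in the active branch, and as the identity on every qubit in the idle branch. It preserves the invariant of the enclosing instance of Q-Steer, which need not process it. The proof of Theorem \ref{thm:main} then applies unchanged.

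To compute $f'$, apply $K(Y_{f'})K(-Z_xY_{f'})$ in the branch $f=1$. This operator is $I$ if $x=0$. If $x=1$ it is $-iY_{f'}$, which maps $\ket0$ to $\ket1$. Computing and uncomputing a flag thus costs eight $T$ gates. Adding this to the bound of Theorem \ref{thm:main}, for each block, gives the result.
\end{proof}

The same argument applies to Theorem \ref{thm:toffoli}. A Toffoli gate that is held back when a nested item begins is released as an unpaired gate, and each flag costs two Toffoli gates. The factor stays $3/2$, with an additive cost of $O(n_b+1)$ per block.

\section{Evaluation of Q-Steer}
\label{sec:evaluation}

This evaluation is analytical, as Q-Steer has not been implemented. For a Clifford+$T$ routine, the whole bound $2t+10n+7$ is below the leading term $5t$ of the measurement-based method once $t>(10n+7)/3$. For $t\gg n$, the bound improves by a factor $4.5$ on the standard measurement-free method, $2.5$ on the measurement-based one, and $1.5$ on the best combination in Table \ref{tab:methods}. For very short routines, controlling each gate remains cheaper.

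The additive term of Theorem \ref{thm:main} has the right order. Some Clifford routines, for which $t=0$, need $\Omega(n)$ $T$ gates once controlled \cite{liu}.

\vspace{3mm}

The factors $2$ and $3/2$ are the price of running the routine in one branch while the other remains a stabilizer state. This price cannot be lowered without measurements. The \emph{nullity} of an $N$-qubit state $\phi$ is $\nu(\phi)=N-\log_2|\Stab(\phi)|$ \cite{beverland}.

\begin{theorem}\label{thm:lower}
Let $s$ be a stabilizer state and $\phi$ any state, on any number of qubits. Consider a measurement-free circuit that maps $\ket{0\cdots0}$ to $(\ket0s+\ket1\phi)/\sqrt2$.
\begin{itemize}
\item If it is a Clifford+$T$ circuit, it has at least $2\nu(\phi)-4$ $T$ gates.
\item If it is a Clifford+Toffoli circuit, it has at least $\nu(\phi)/2-1$ Toffoli gates.
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:lower}. Take the routine that prepares $(T\ket+)^{\otimes t}$ on fresh qubits, with $t$ even. Its output has nullity $t$, so at least $2t-4$ $T$ gates are needed, whichever stabilizer state is left in the idle branch. Fresh qubits need no parking, and every second $T$ gate of this routine is cancelled by \eqref{eq:cancel}, with $g=X_j$. Q-Steer therefore reaches such a state with $2t$ $T$ gates. Likewise, $(\CCZ\ket{+++})^{\otimes m}$ has nullity $3m$. It needs at least $3m/2-1$ Toffoli gates, and for even $m$ the pairing of Theorem \ref{thm:toffoli} uses at most $3m/2$.

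These examples are as wide as they are long. They do not exclude a bound $\alpha t+O(n)$ with $\alpha<2$, obtained by a method that lets the idle branch drift far from the stabilizer states. We leave this question open.

\section{Conclusion}

Q-Pragma showed that controllability and streaming can be offered by one framework. Q-Steer shows that they can be offered together at twice the $T$-count of the routine, or one and a half times its Toffoli count, up to a term linear in the width. No assumption is made on the routine, and the source program does not change.

\vspace{3mm}

Only the non-Clifford count has been optimized. Steering gates are applied one after another, so the constant depth overhead of \cite{kim} is not retained. They may also act on the whole work register. This suits architectures built on Pauli product operations, but adds routing cost on others. Obtaining the factor $2$ together with low depth, or with local steering gates, is a natural next step.

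\begin{thebibliography}{99}

\bibitem{aaronson}
S.~Aaronson and D.~Gottesman.
Improved simulation of stabilizer circuits.
{\em Physical Review A}, 70:052328, 2004.

\bibitem{amy}
M.~Amy, D.~Maslov, M.~Mosca, and M.~Roetteler.
A meet-in-the-middle algorithm for fast synthesis of depth-optimal quantum circuits.
arXiv:1206.0758.

\bibitem{beverland}
M.~Beverland, E.~Campbell, M.~Howard, and V.~Kliuchnikov.
Lower bounds on the non-Clifford resources for quantum computations.
arXiv:1904.01124.

\bibitem{bravyi}
S.~Bravyi, D.~Browne, P.~Calpin, E.~Campbell, D.~Gosset, and M.~Howard.
Simulation of quantum circuits by low-rank stabilizer decompositions.
{\em Quantum}, 3:181, 2019.

\bibitem{campbell}
E.~T.~Campbell and M.~Howard.
A unified framework for magic state distillation and multi-qubit gate-synthesis with reduced resource cost.
arXiv:1606.01904.

\bibitem{fattal}
D.~Fattal, T.~S.~Cubitt, Y.~Yamamoto, S.~Bravyi, and I.~L.~Chuang.
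Entanglement in the stabilizer formalism.
arXiv:quant-ph/0406168.

\bibitem{qpragma}
A.~Gazda and O.~Koska.
A pragma based C++ framework for hybrid quantum/classical computation.
arXiv preprint, September 2023.

\bibitem{gidney}
C.~Gidney.
Halving the cost of quantum addition.
{\em Quantum}, 2:74, 2018.

\bibitem{gosset}
D.~Gosset, V.~Kliuchnikov, M.~Mosca, and V.~Russo.
An algorithm for the T-count.
arXiv:1308.4134.

\bibitem{jones}
C.~Jones.
Low-overhead constructions for the fault-tolerant Toffoli gate.
{\em Physical Review A}, 87:022328, 2013.

\bibitem{kim}
I.~H.~Kim and T.~Laakkonen.
Any Clifford+T circuit can be controlled with constant T-depth overhead.
arXiv:2512.24982.

\bibitem{kitaev}
A.~Yu.~Kitaev.
Quantum measurements and the Abelian stabilizer problem.
arXiv:quant-ph/9511026.

\bibitem{liu}
Z.~Liu, T.~Haug, Z.~Cai, L.~Aolita, and I.~Roth.
Extensive robust magic cost of controlled-Clifford gates.
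arXiv:2612.16497.

\bibitem{navas}
C.~Navas-Merlo and J.~C.~Garc\'ia-Escart\'in.
Eigenstate-assisted realization of general quantum controlled unitaries with a fixed cost.
arXiv:2602.19250.

\bibitem{selinger}
P.~Selinger.
Quantum circuits of T-depth one.
arXiv:1210.0974.

\bibitem{simon}
W.~A.~Simon and P.~J.~Love.
Halving the cost of controlled time-evolution.
arXiv:2511.13855.

\bibitem{vandaele}
V.~Vandaele, S.~Martiel, S.~Perdrix, and C.~Vuillot.
Optimal Hadamard gate count for Clifford+T synthesis of Pauli rotations sequences.
arXiv:2302.07040.

\bibitem{yuan}
C.~Yuan and M.~Carbin.
The T-complexity costs of error correction for control flow in quantum computation.
{\em Proceedings of the ACM on Programming Languages}, 8(PLDI):167, 2024.

\bibitem{zhang}
F.~Zhang and J.~Chen.
Optimizing T gates in Clifford+T circuit as $\pi/4$ rotations around Paulis.
arXiv:1903.12456.

\end{thebibliography}

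\appendix

\section{Examples}

The spare ancilla plays no role in these examples, and is omitted.

\subsection{Two anticommuting axes}

\begin{lstlisting}[language=C++,caption={Example - two $T$ gates on one qubit}]
#pragma quantum ctrl (c)
{
    H(q); T(q); H(q); T(q);
}
\end{lstlisting}

After parking and the first three gates, $s=\ket0$ and $Q=X$ is pending. The last gate has axis $Z$, which anticommutes with $Q$. The steering gate is $K=(I-iY)/\sqrt2$. It maps the idle state $(\ket++\omega\ket-)/\sqrt2$ to $(\omega\ket0+\ket1)/\sqrt2$, and the $T$ gate turns this into the stabilizer state $\omega\ket+$.

\subsection{Two commuting axes}

\begin{lstlisting}[language=C++,caption={Example - two $T$ gates on different qubits}]
#pragma quantum ctrl (c)
{
    H(q1); T(q1); H(q2); T(q2);
}
\end{lstlisting}

Before the last gate, $s=\ket{++}$ and $Q=Z_1$ is pending. No single steering gate sends $Z_1$ to $-Z_2$, as they commute. However, $X_2\in G$, so \eqref{eq:gauge} replaces the pending axis with $Z_1X_2$, which anticommutes with $Z_2$. The steering gate $(I-iZ_1Y_2)/\sqrt2$ then cancels the pair.

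\section{Costs of existing methods}
\label{app:methods}

This appendix justifies Table \ref{tab:methods}. Some rows combine published techniques, so that Q-Steer is compared with the strongest baselines we could assemble.

\paragraph{Every gate controlled}
A controlled $T$ gate is obtained by computing the conjunction of $c$ and the target in an ancilla, applying $T$ to the ancilla, and uncomputing. This takes $4+1+4$ $T$ gates \cite{amy,selinger}. The same pattern takes $1+1+1$ Toffoli gates for a controlled Toffoli gate. Each controlled Clifford gate costs $O(1)$ non-Clifford gates.

\paragraph{Clifford gates gathered}
If only the non-Clifford gates are controlled, the idle branch undergoes one Clifford operator. It can be undone at the end with $O(n)$ $T$ gates \cite{kim,liu}. With measurements, uncomputing a conjunction needs no non-Clifford gate \cite{jones,gidney}, and the factors $9$ and $3$ become $5$ and $2$.

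\paragraph{Hadamard gates controlled}
The state $\ket{0\cdots0}$ is fixed by CNOT, $S$ and $T$, and a controlled Pauli is Clifford. After the exchange of registers of \cite{kitaev}, only the $h$ Hadamard gates need a costly control, at two $T$ gates each \cite{amy}. This gives $t+2h+O(n)$. The circuit can first be rewritten so that $h\leq t+O(n)$ \cite{vandaele}, which gives $3t+O(n)$.

\section{Proof of the lower bounds}
\label{app:lower}

The \emph{stabilizer fidelity} $F(\psi)$ is the maximum of $|\braket{\sigma|\psi}|^2$ over stabilizer states $\sigma$ \cite{bravyi}. Both $F$ and $\nu$ are invariant under Clifford gates, and the circuit starts from $F=1$ and $\nu=0$. Its output $\Phi=(\ket0s+\ket1\phi)/\sqrt2$ satisfies
\begin{equation}\label{eq:target}
F(\Phi)\geq1/2,\qquad\nu(\Phi)\geq\nu(\phi).
\end{equation}
The first inequality comes from the overlap with $\ket0s$. The second holds because nullity is additive and does not increase under a Pauli measurement, for any possible outcome \cite{beverland}. We follow $F$ and $\nu$ through the circuit, replacing each Toffoli gate with the Clifford-equivalent gate $\CCZ$. Put $\gamma=\cos^2(\pi/8)$.

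\subsection{Two bounds on the fidelity}

If a gate $W$ is a linear combination of Clifford operators whose coefficients have absolute sum $\lambda$, the triangle inequality gives $F(W\psi)\leq\lambda^2F(\psi)$. We use the values of $\lambda$ given in \cite{bravyi}, which can be checked as follows. Up to a phase, $T$ equals $(I+K(Z))/(2\cos(\pi/8))$. The eight operators $R_x=I-2\ket x\!\bra x$, for $x\in\{0,1\}^3$, sum to $6I$. Each product $\CCZ\,R_x$ is Clifford, because the cubic terms of the two phases cancel, and $\CCZ=\frac16\sum_x\CCZ\,R_x$. Hence
\begin{equation}\label{eq:gain}
F(T\psi)\leq\gamma^{-1}F(\psi),\qquad F(\CCZ\,\psi)\leq(4/3)^2F(\psi).
\end{equation}

\begin{lemma}\label{lem:product}
For every state $\psi$,
\[
F(\psi\otimes T\ket+)\leq\gamma F(\psi),\qquad
F(\psi\otimes\CCZ\ket{+++})\leq\tfrac34F(\psi).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the second factor, on $k=1$ or $k=3$ qubits. Its expectation on any Pauli other than $\pm I$ has modulus at most $\beta$, where $\beta=1/\sqrt2$ or $\beta=1/2$ respectively. The latter value holds because every derivative of $x_1x_2x_3$ in a nonzero direction has a quadratic part of rank two.

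By \cite{fattal}, a bipartite stabilizer state $\sigma$ is, up to Clifford operators $C_1\otimes C_2$ on the two parts, a product of $j\leq k$ Bell pairs and of qubits in state $\ket0$. Therefore
\[
(I\otimes\bra\chi)\,\sigma=2^{-j/2}\,C_1(\ket{0\cdots0}\otimes\bar v),
\qquad v=(\bra{0^{k-j}}\otimes I)\,C_2^\dagger\chi .
\]
If $v$ is a combination of stabilizer states with absolute coefficient sum $\ell$, then so is its complex conjugate $\bar v$, and $|\braket{\sigma|\psi\otimes\chi}|^2\leq2^{-j}\ell^2F(\psi)$.

If $j<k$, expand $v$ in the computational basis. Then $2^{-j}\ell^2\leq\|v\|^2$ by the Cauchy--Schwarz inequality. Moreover $\|v\|^2\leq(1+\beta)/2$, since $v$ involves a projection on an eigenspace of a Pauli. This bound equals $\gamma$ or $3/4$. If $j=k$, the decompositions used for \eqref{eq:gain} give $2^{-j}\ell^2\leq1/(2\gamma)<\gamma$, or $2^{-j}\ell^2\leq2/9<3/4$.
\end{proof}

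\subsection{Clifford+$T$ circuits}

Consider a $T$ gate on qubit $j$, applied to the current state $\psi$. Call it \emph{fresh} if $Z_j$ anticommutes with some $g\in\Stab(\psi)$. In that case a Clifford operator fixes $Z_j$ and maps $g$ to $X_j$. It maps $\psi$ to a state $\psi'\otimes\ket+$, and the output of the gate to $\psi'\otimes T\ket+$. As $F(\psi')\leq F(\psi)$, Lemma \ref{lem:product} shows that a fresh gate multiplies $F$ by at most $\gamma$. It raises $\nu$ by at most one, since the stabilizers that commute with $Z_j$ survive.

Any other $T$ gate preserves all stabilizers, so it does not raise $\nu$. By \eqref{eq:gain}, it multiplies $F$ by at most $\gamma^{-1}$.

Let there be $u$ fresh gates and $d$ others. Then \eqref{eq:target} gives $u\geq\nu(\phi)$ and $\gamma^{u-d}\geq1/2$. Since $\gamma^5<1/2$, we have $u-d\leq4$, and thus
\[
u+d\geq2u-4\geq2\nu(\phi)-4 .
\]

\subsection{Clifford+Toffoli circuits}

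Consider a $\CCZ$ gate, say on qubits $1,2,3$, applied to $\psi$. Map each element of $\Stab(\psi)$ to its commutation pattern with $(Z_1,Z_2,Z_3)$ in $\mathbb F_2^3$, and let $\rho$ be the rank of this map. Its kernel still stabilizes the output, so $\nu$ rises by at most $\rho$.

\begin{itemize}
\item If $\rho=3$, there are stabilizers $g_1,g_2,g_3$ such that $g_i$ anticommutes with $Z_i$ and commutes with the other two. A Clifford operator fixes each $Z_i$ and maps each $g_i$ to $X_i$. As above, Lemma \ref{lem:product} shows that $F$ is multiplied by at most $3/4$.

\item If $\rho\in\{1,2\}$, some stabilizer $g$ anticommutes with, say, $Z_1$. Let $\Pi_\pm=(I\pm Z_1)/2$. Then $\sqrt2\,\Pi_\pm\psi=(I\pm Z_1g)\psi/\sqrt2$ is a Clifford image of $\psi$, by Lemma \ref{lem:steer}. Also $\CCZ\,\psi=\Pi_+\psi+\CZ_{23}\Pi_-\psi$. For a stabilizer state $\sigma$, each $\Pi_\pm\sigma$ is a multiple of a stabilizer state. Hence
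\[
|\braket{\sigma|\CCZ\,\psi}|\leq\bigl(\|\Pi_+\sigma\|+\|\Pi_-\sigma\|\bigr)\sqrt{F(\psi)/2}\leq\sqrt{F(\psi)},
\]
and $F$ does not increase.

\item If $\rho=0$, then $F$ is multiplied by at most $(4/3)^2$, by \eqref{eq:gain}.
\end{itemize}

Let $u$, $e$ and $d$ count the gates of these three kinds. By \eqref{eq:target}, $(3/4)^{u-2d}\geq1/2$, so $u-2d\leq2$. It follows that
\[
\nu(\phi)\leq3u+2e=2(u+e+d)+(u-2d)\leq2(u+e+d)+2 .
\]
The circuit thus has at least $\nu(\phi)/2-1$ Toffoli gates, which completes the proof of Theorem \ref{thm:lower}. \qed

\end{document}
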